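\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\numberwithin{equation}{section}
\begin{document}
\title{The Demailly system for direct sums of stable bundles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, in every dimension, the ample direct sums of stable bundles for which Demailly's system can be solved starting from every split reference metric. For a sum of ample line bundles, the condition is that their first Chern classes be proportional. On Riemann surfaces we find the exact time of existence for all bundles and all positive values of the parameters, and we show that uniqueness holds in rank two and fails in higher rank.
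\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $E$ be a holomorphic vector bundle of rank $r$ on a connected projective manifold $X$ of dimension $n$. If $E$ has a dual Nakano positive metric, or merely a Griffiths positive one, then it is ample. Griffiths \cite{Gri} conjectured that every ample bundle is Griffiths positive. This is true on Riemann surfaces \cite{Um,CF} and has recently been disproved in dimension two \cite{DX,OAI}.

Demailly \cite{Dem} proposed to construct positive metrics by solving an elliptic system. Write $\Theta_h=\sqrt{-1}F_h$, and let $\Theta^0_h$ be its trace-free part. A \emph{reference metric} is a smooth metric $h_0$ such that $\omega_0=\tr\Theta_{h_0}$ is K\"ahler. Put $\Lambda=\Lambda_{\omega_0}$ and $\Delta=\Lambda\ddb$, and write $h=e^{-f}h_0g$ with $g>0$ and $\det g=1$. After renaming constants, the system of \cite[Theorem 2.17]{Dem} is
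\begin{gather}
\Det(\Theta_h+s\,\omega_0)=e^{\lambda f}a_t,\qquad s=(1-t)\alpha_0,\label{eq:D1}\\
\Lambda\Theta^0_h=-\epsilon e^{\mu f}\ln g.\label{eq:D2}
\end{gather}
Here $\lambda,\mu,\epsilon,\alpha_0$ are positive constants, $a_t$ is a smooth positive function, and $\Det$ is the determinant, relative to $\omega_0$ and $h$, of the Hermitian form induced on $T^{1,0}X\otimes E^*$. \emph{A solution is always required to make this form positive definite.} A solution at $t=1$ is thus dual Nakano positive. The \emph{standard choice} of $a_t$ is $a_t=a_0=\Det(\Theta_{h_0g_0}+\alpha_0\omega_0)$, where $g_0$ solves \eqref{eq:D2} with $f=0$ and $\alpha_0$ is large.

For $n=1$, $\mu=\epsilon=1$, large $\lambda,\alpha_0$ and the standard $a_t$, Pingali \cite{P2} solved the system for direct sums of ample line bundles. He reduced the case of a general ample bundle to an a priori estimate, which Murakami \cite{Mur} then proved. For $n>1$, Mandal \cite{Man} studied the system under the vortex ansatz, and Pan \cite{Pan} solved an equation of type \eqref{eq:D1} in a conformal class. Pingali \cite{P1} observed that a Hermitian-Einstein reference metric forces $g=I$, and suggested that this would obstruct the method in general. The counterexamples to the conjecture of Griffiths say nothing about bundles that do have positive metrics, such as sums of ample line bundles.

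Our main result decides how far the theorem of \cite{P2} extends to higher dimensions. As in \cite{P2}, reference metrics on a direct sum are taken to be \emph{split}, that is, direct sums of metrics. We call a bundle \emph{projectively flat} if it has a metric with $\Theta^0=0$.

\begin{theorem}\label{thm:main}
Fix $\mu>0$. Let $E=\bigoplus_jE_j$ be ample, with each $E_j$ slope stable with respect to $c_1(E)$. Consider the condition
\begin{equation}\tag{$\star$}\label{star}
\text{each $E_j$ is projectively flat and $c_1(E_j)\in\mathbb R\,c_1(E)$.}
\end{equation}
\begin{enumerate}
\item Suppose \eqref{star} holds. For every split reference metric and all $\epsilon,\lambda_0>0$ there is a constant $C$ with the following property. If $\lambda\geq\lambda_0$ and $\alpha_0\geq e^{C\lambda}$, then the system with the standard $a_t$ has a smooth family of smooth solutions $(f_t,g_t)$, $0\leq t\leq1$, starting at $(0,g_0)$.
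\item Suppose \eqref{star} fails. For every $S\geq0$ there is a split reference metric such that, for every $\epsilon>0$, no smooth solution of \eqref{eq:D2} has $\Theta_h+S\omega_0$ Griffiths semipositive. In particular the system has no solution with $(1-t)\alpha_0\leq S$, whatever $\epsilon,\lambda,\alpha_0,a_t$ may be.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $L_1,\dots,L_r$ be ample line bundles on $X$, and fix $\mu>0$. The Demailly system on $\bigoplus L_i$ can be solved up to $t=1$, with suitable parameters, for every split reference metric if and only if the classes $c_1(L_i)\in H^2(X,\mathbb R)$ are proportional.
\end{corollary}

Proportionality is automatic when $X$ has Picard number one, for instance when $X$ is a curve or $\mathbb P^n$. On the other hand, part (2) applies to $\mathcal O(1,2)\oplus\mathcal O(2,1)$ on $\mathbb P^1\times\mathbb P^1$ and to $T\mathbb P^n$ for $n\geq2$, although these bundles are dual Nakano positive. It was asked in \cite{P2} whether solutions always exist on $[0,1)$. The answer is negative even for these bundles.

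The paper \cite{P2} also asks whether the maximal time of existence has a numerical meaning, and whether openness holds for all $t$. We address both questions on Riemann surfaces. Let $\mu_{\min}(E)$ be the least slope of a nonzero quotient bundle of $E$.

\begin{theorem}\label{thm:curve}
Let $n=1$ and $\deg E>0$. For any reference metric, any $\lambda,\mu,\epsilon,\alpha_0>0$ and any $a_t>0$, the system has a smooth solution at time $t\in\mathbb R$ if and only if
\[
t<1+\frac{\mu_{\min}(E)}{\alpha_0\deg E}.
\]
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $n=1$ and $\deg E>0$, and fix $\mu,\epsilon>0$.
\begin{enumerate}
\item If $r=2$ and $\lambda\geq\mu$, the solution in Theorem \ref{thm:curve} is unique, and the linearised system there is invertible. Hence the solution depends smoothly on $t$ if $a_t$ does.
\item If $E$ is a sum of $r\geq3$ line bundles, there are a split reference metric and a number $s_0>0$ such that the system has at least two solutions whenever $(1-t)\alpha_0=s_0$ and $\sup a_t\leq e^\lambda$.
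\end{enumerate}
\end{theorem}

Theorem \ref{thm:curve} removes the restrictions on the parameters in \cite{P2,Mur}. Unlike \cite{Mur}, its proof uses the classical construction of positive metrics on curves. For $n\geq2$ we do not know whether the condition $\alpha_0\geq e^{C\lambda}$ can be relaxed. In these dimensions we also do not treat bundles that are not sums of stable ones, nor the variant in \cite[2.19]{Dem} in which the K\"ahler form in \eqref{eq:D2} moves with $h$.

The proofs are organised as follows.
\begin{enumerate}
\item Section \ref{sec:cushion} collects facts about \eqref{eq:D2} alone.
\item In Section \ref{sec:exist} we prove Theorem \ref{thm:main}(1). When $\alpha_0$ is large, at each time either $s$ is large or the coefficient $\epsilon e^{\mu f}$ is small. A single contraction argument covers both cases.
\item In Sections \ref{sec:osc} and \ref{sec:concl} we prove Theorem \ref{thm:main}(2). Positivity bounds the mass of the curvature independently of $\omega_0$. By letting $\omega_0$ oscillate rapidly we upgrade this to a bound in a stronger norm. For very anisotropic $\omega_0$ the stronger bound forces \eqref{star}.
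\item Section \ref{sec:curves} contains the proofs of Theorems \ref{thm:curve} and \ref{thm:unique}.
\end{enumerate}

\section{The cushioned Hermitian-Einstein equation}\label{sec:cushion}
Fix $0<\gamma<1$. Constants $C$ may change from line to line. We use the standard formulae $\Theta_{hg}=\Theta_h+\sqrt{-1}\bar\partial(g^{-1}\partial_hg)$ and
\begin{gather}
\Delta\tr g=|g^{-1/2}\partial_hg|^2+\tr\big(g\Lambda(\Theta_h-\Theta_{hg})\big),\label{eq:tr}\\
\Delta\ln\tr g\geq\tr\big(g\Lambda(\Theta_h-\Theta_{hg})\big)/\tr g.\label{eq:lntr}
\end{gather}
For an $h$-Hermitian endomorphism $A$ put $[A]_h(v)=\langle Av,v\rangle_h/|v|_h^2$.

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item Let $h,h'$ be $C^2$ metrics. If $v$ maximises $|v|_{h'}/|v|_h$ among all nonzero vectors of $E$, then $[\Lambda\Theta_{h'}]_{h'}(v)\geq[\Lambda\Theta_h]_h(v)$.
\item If $g'\leq e^dg$ in some fibre, with equality on $v$, then
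\[
[\ln g']_{h_0g'}(v)\geq[\ln g]_{h_0g}(v)+d.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend $v$ to a local holomorphic section with $\partial_hv=0$ at the point. There $\Delta\ln|v|_h^2=-[\Lambda\Theta_h]_h(v)$ and $\Delta\ln|v|_{h'}^2\geq-[\Lambda\Theta_{h'}]_{h'}(v)$, while $\Delta\ln(|v|^2_{h'}/|v|^2_h)\leq0$.

(2) By the L\"owner-Heinz inequality, $\ln\langle g'^{\theta}v,v\rangle_{h_0}-\ln\langle g^\theta v,v\rangle_{h_0}\leq\theta d$ for $0\leq\theta\leq1$. Equality holds at $\theta=1$. Differentiate there.
\end{proof}

The next lemma is a version of results in \cite{UY,P1,P2}.

\begin{lemma}\label{lem:cushion}
For each positive $\rho\in C^\gamma$, the equation $\mathcal E(g):=\Lambda\Theta^0_{h_0g}+\rho\ln g=0$ has a unique $C^{2,\gamma}$ solution with $\det g=1$. It depends smoothly on $\rho$, and $|\ln g|\leq C/\min\rho$. If $h_0$ is split, so is $h_0g$.
\end{lemma}
\begin{proof}
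Let $\det g=\det g'=1$, and let $d$ be the least constant with $g'\leq e^dg$ on $X$. Lemma \ref{lem:max} gives
\[
d\min\rho\leq\sup|\mathcal E(g)|_{h_0g}+\sup|\mathcal E(g')|_{h_0g'}.
\]
This proves uniqueness and, on comparing with $I$, the bound. It also shows that the linearisation at a solution is injective, since $\mathcal E$ vanishes to second order along a path tangent to the kernel. The linearisation has the principal part of a Laplacian, so it is invertible.

A solution exists for $\rho=1$ by \cite[Theorem 3.1]{UY}. Follow the path $\rho^\theta$, $0\leq\theta\leq1$. Uniform bounds on $\ln g$ and $\Lambda\Theta_{h_0g}$ imply $W^{2,p}$ bounds on $g$ for all $p<\infty$, by the Bando-Siu estimate (\cite[Proposition 1]{BS}, \cite[Theorem C.1]{JW}). Schauder theory then gives closedness. The last assertion follows from uniqueness, applied to the automorphisms that multiply the summands by unit complex numbers.
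\end{proof}

\section{The Demailly system near a projectively flat metric}\label{sec:exist}
In this section we prove Theorem \ref{thm:main}(1). Constants may depend on $h_0,\mu,\epsilon,\lambda_0$, but not on $\lambda\geq\lambda_0$, $\alpha_0$ or $s\geq0$. Let $r_j$ be the rank of $E_j$. By \eqref{star} and the $\partial\bar\partial$-lemma there is a split metric $h_*$ with
\[
\Theta_{h_*}=\bigoplus_jd_j\omega_0I_{E_j},\qquad\det h_*=\det h_0.
\]
The constants $d_j$ are positive by ampleness, and $\sum r_jd_j=1$. Put $\kappa=\Lambda\Theta^0_{h_*}=\bigoplus n(d_j-\frac1r)I_{E_j}$.

For $\tau>0$ and $\phi\in C^\gamma$, let $h_0g=h_*e^w$ be the metric given by Lemma \ref{lem:cushion} for $\rho=\tau e^{\mu\phi}$. Transport its trace-free curvature isometrically to $(E,h_*)$:
\[
R(\tau,\phi)=e^{w/2}\,\Theta^0_{h_*e^w}\,e^{-w/2}\in C^\gamma.
\]
Although $w$ may diverge as $\tau\to0$, the curvature does not.

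\begin{lemma}\label{lem:R}
The map $R$ extends smoothly to $\tau=0$ for $\phi$ near $0$, with
\[
R(0,0)=\Theta^0_{h_*},\qquad\Lambda R(0,\phi)=\kappa\,e^{\mu\phi}\Big/\fint e^{\mu\phi}.
\]
\end{lemma}
\begin{proof}
We work with block diagonal, trace-free, $h_*$-Hermitian endomorphisms. Let $Z$ be the space of those that are constant scalars on each block, and let $Z^\perp$ be its $L^2$ complement. Write $w=v+b/\tau$ with $v\in Z^\perp$ and $b\in Z$. Since $b$ commutes with every block diagonal endomorphism and does not affect the curvature, the equation becomes
\[
e^{v/2}\Big(\Lambda\Theta^0_{h_*e^v}+e^{\mu\phi}\big(b+\tau\ln(h_0^{-1}h_*e^v)\big)\Big)e^{-v/2}=0.
\]
This is smooth across $\tau=0$, and $(v,b)=(0,-\kappa)$ solves it at $(\tau,\phi)=(0,0)$. The linearisation there is $(\dot v,\dot b)\mapsto\sqrt{-1}\Lambda\bar\partial\partial_{h_*}\dot v+\dot b$. Stable bundles are simple, so the kernel and cokernel of $\sqrt{-1}\Lambda\bar\partial\partial_{h_*}$ equal $Z$. The implicit function theorem therefore applies, and $R=e^{v/2}\Theta^0_{h_*e^v}e^{-v/2}$ is the required extension. At $\tau=0$ we have $\Lambda R=-e^{\mu\phi}b$. Integrating the trace on each block determines $b$.
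\end{proof}

By compactness of $[0,\epsilon]$, there is a ball $B\subset C^\gamma$ about $0$ such that $R$ and its first two derivatives are bounded on $[0,\epsilon]\times B$. Define
\begin{gather*}
A_s=\bigoplus_j(d_j+s)\omega_0I_{E_j},\qquad D(s)=\Det A_s=\prod_j(d_j+s)^{nr_j},\\
Y=\ddb\phi+R(\tau,\phi)-R(0,0),\qquad
G(s,\tau,\phi)=\ln\frac{\Det(A_s+Y)}{D(s)}-\lambda\phi.
\end{gather*}
Substitute $f=\lambda^{-1}\ln(D(s)/D(\alpha_0))+\phi$. The system with the standard $a_t$ becomes the scalar equation
\begin{equation}\label{eq:G}
G(s,\tau(s),\phi)=G(\alpha_0,\epsilon,0),\qquad\tau(s)=\epsilon\Big(\frac{D(s)}{D(\alpha_0)}\Big)^{\mu/\lambda},
\end{equation}
for $0\leq s\leq\alpha_0$. Note that $\tau(s)\leq\epsilon=\tau(\alpha_0)$. We use the norm
\[
\|\phi\|_s=(1+s)^{-1}\|\phi\|_{C^{2,\gamma}}+\lambda\|\phi\|_{C^\gamma}.
\]

\begin{lemma}\label{lem:L}
The operator $L_s=D_\phi G(s,0,0)$ is invertible, and $\|\psi\|_s\leq C\|L_s\psi\|_{C^\gamma}$.
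\end{lemma}
\begin{proof}
The derivative of $\ln\Det$ at $A_s$ in the direction $Y$ is $\sum_j(d_j+s)^{-1}\tr_{E_j}\Lambda Y$. By Lemma \ref{lem:R},
\begin{gather*}
L_s\psi=W\Delta\psi-m\Big(\psi-\fint\psi\Big)-\lambda\psi,\\
W=\sum_j\frac{r_j}{d_j+s},\qquad m=n\mu\Big(\big(\tfrac1r+s\big)W-r\Big).
\end{gather*}
Since $\sum r_j(d_j+s)=1+rs$, the Cauchy-Schwarz inequality gives $m\geq0$. Moreover $W$ is comparable to $(1+s)^{-1}$. On constants $L_s=-\lambda$. On functions of mean zero $L_s=W(\Delta-N)$, where $N=(m+\lambda)/W\geq1/C$. The lemma thus follows from the resolvent estimate
\[
\|\psi\|_{C^{2,\gamma}}+N\|\psi\|_{C^\gamma}\leq C\|(\Delta-N)\psi\|_{C^\gamma}.
\]
To see that this is uniform for large $N$, note that $N(N-\Delta)^{-1}$ is uniformly bounded on $C^0$ by the maximum principle and on $C^1$ by the Bochner formula. Interpolate, and then apply the Schauder estimate for $\Delta$.
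\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\tau\in[0,\epsilon]$, and suppose that $\vartheta=\tau/(1+s)+\|\phi\|_s$ is small. Then $\phi\in B$ and $\|Y\|_{C^\gamma}\leq C\vartheta(1+s)$. In particular $A_s+Y$ is positive. Furthermore $\|G(s,\tau,0)\|_{C^\gamma}\leq C\tau/(1+s)$, and
\begin{align*}
\|(D_\phi G(s,\tau,\phi)-L_s)\psi\|_{C^\gamma}
&\leq C\frac{\|Y\|_{C^\gamma}}{(1+s)^2}\|\psi\|_{C^{2,\gamma}}+C\frac{\tau+\|\phi\|_{C^\gamma}}{1+s}\|\psi\|_{C^\gamma}\\
&\leq C\vartheta\|\psi\|_s.
\end{align*}
By Lemma \ref{lem:L} there are $\delta,\delta'>0$ such that, if
\begin{equation}\label{eq:small}
\tau(s)\leq\delta(1+s)\quad\text{for all }s\in[0,\alpha_0],
\end{equation}
then $\phi\mapsto\phi-L_s^{-1}\big(G(s,\tau(s),\phi)-G(\alpha_0,\epsilon,0)\big)$ is a contraction of $\{\|\phi\|_s\leq\delta'\}$ into its interior. Its fixed point solves \eqref{eq:G} and vanishes at $s=\alpha_0$. It depends smoothly on $s$ by the implicit function theorem. Equation \eqref{eq:D2} gives $g$ two more derivatives than $f$, and \eqref{eq:D1} is then a scalar elliptic equation for $f$. So the solution is smooth.

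It remains to arrange \eqref{eq:small}. It is automatic for $s\geq\epsilon/\delta$. For smaller $s$ we have $\tau(s)\leq\epsilon\big(D(\epsilon/\delta)\alpha_0^{-nr}\big)^{\mu/\lambda}$, which is at most $\delta$ when $\alpha_0\geq e^{C\lambda}$.
\end{proof}

\section{Oscillating K\"ahler forms}\label{sec:osc}
In this section and the next, $n\geq2$. Fix a K\"ahler form $\beta\in2\pi c_1(E)$. The \emph{mass} of a current $\eta$ with measure coefficients is $\int|\eta|_\beta\,\beta^n$. For $(1,1)$-forms $\eta,P$ with $P$ real, recall that
\begin{equation}\label{eq:pair}
\langle\eta,P\rangle_\omega\,\omega^n=n(\Lambda_\omega\eta)\,P\wedge\omega^{n-1}-n(n-1)\,\eta\wedge P\wedge\omega^{n-2}.
\end{equation}

An \emph{oscillation datum} $(\ell,\chi)$ consists of a smooth real function $\ell$ without critical points on an open set $V$, and a function $0\leq\chi\in C_c^\infty(V)$. We write $\xi=\partial\ell$ and $P=\sqrt{-1}\xi\wedge\bar\xi$. If $\omega$ is K\"ahler and $\chi|\xi|^2_\omega<1$, then for large $k$
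\begin{equation}\label{eq:omegak}
\omega_k=\omega-k^{-2}\ddb(\chi\cos k\ell)=\omega+\chi\cos(k\ell)P+O(1/k)
\end{equation}
is a K\"ahler form in $[\omega]$, uniformly equivalent to $\omega$. These forms are analogous to the laminates of homogenisation theory, and the next lemma is an instance of the compensated compactness method of Murat and Tartar (see \cite{Tar}).

\begin{lemma}\label{lem:osc}
Suppose that, as $k\to\infty$ along some sequence, the $(1,1)$-currents $\eta_k$ converge weakly to $\eta$ on an open set. Suppose that $\eta_k$ and $d\eta_k$ have locally bounded mass, and that $\Lambda_{\omega_k}\eta_k\to K$ in $L^1_{loc}$. Then $\Lambda_\omega\eta=K$, and the following limits hold weakly wherever they make sense.
\begin{enumerate}
\item $b(k\ell)\,\xi\wedge\eta_k\to(\fint b)\,\xi\wedge\eta$ for every smooth $2\pi$-periodic function $b$, and likewise with $\bar\xi$ in place of $\xi$.
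\item $\langle\eta_k,P'\rangle_{\omega_k}\omega_k^n\to\langle\eta,P'\rangle_\omega\,\omega^n$ for every smooth real $(1,1)$-form $P'$.
\item $\cos(k\ell)\,\eta_k\to\frac12\chi|\xi|_\omega^{-2}\langle\eta,P\rangle_\omega\,P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that $b=B'$ with $B$ periodic. Then
\[
b(k\ell)\,d\ell\wedge\eta_k=k^{-1}d\big(B(k\ell)\eta_k\big)-k^{-1}B(k\ell)\,d\eta_k\to0,
\]
and we separate types. Since $P\wedge P=0$,
\[
\omega_k^p=\omega^p+p\chi\cos(k\ell)P\wedge\omega^{p-1}+O(1/k).
\]
Hence $\eta_k\wedge\omega_k^p\to\eta\wedge\omega^p$ by (1). Also $(\Lambda_{\omega_k}\eta_k)\omega_k^p\to K\omega^p$ by the Riemann-Lebesgue lemma. This gives $\Lambda_\omega\eta=K$ and, by \eqref{eq:pair}, statement (2).

Let $\zeta$ be a weak limit point of $\cos(k\ell)\eta_k$. By (1), $\xi\wedge\zeta=\bar\xi\wedge\zeta=0$, so $\zeta=\nu P$ with $\nu$ a measure. Multiply the identity $n\,\eta_k\wedge\omega_k^{n-1}=(\Lambda_{\omega_k}\eta_k)\omega_k^n$ by $\cos k\ell$ and pass to the limit, using (1) with $b=\cos^2$. We get
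\[
\nu|\xi|^2_\omega\,\omega^n+\tfrac12n(n-1)\chi\,\eta\wedge P\wedge\omega^{n-2}=\tfrac12n\chi K\,P\wedge\omega^{n-1}.
\]
Now (3) follows from \eqref{eq:pair}.
\end{proof}

If the $\eta_k$ have mass at most $M$, then (3) and lower semicontinuity of mass give
\begin{equation}\label{eq:gain}
\int\chi\,\frac{|\xi|_\beta^2}{|\xi|_\omega^2}\,\big|\langle\eta,P\rangle_\omega\big|\,\beta^n\leq2M.
\end{equation}

We shall apply this to two kinds of sequences. For the first, let $F$ be a $[\beta]$-stable bundle of rank $q$. It has a Hermitian-Einstein metric for each K\"ahler form $\omega\in[\beta]$ \cite{UY}. Let $\Xi_\omega$ be the trace-free curvature of this metric. We measure $\Xi_\omega$ using the same metric on $F$.

\begin{lemma}\label{lem:HE}
Let $h$ be Hermitian-Einstein for $\omega$. Let $h_k$ be conformal to a Hermitian-Einstein metric for $\omega_k$, with $\det h_k=\det h$. Then $h_k\to h$ uniformly. In any local holomorphic frame, the entries of $\Xi_{\omega_k}$ satisfy the hypotheses of Lemma \ref{lem:osc} with $K=0$, and converge to the entries of $\Xi_\omega$.
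\end{lemma}
\begin{proof}
Put $\sigma=\chi|\xi|_\omega^{-2}\langle\Xi_\omega,P\rangle_\omega$, a trace-free Hermitian endomorphism, and let $\tilde h_k=h\exp(k^{-2}\cos(k\ell)\sigma)$. Then $\tilde h_k\to h$ in $C^1$, and
\[
\Theta^0_{\tilde h_k}=\Xi_\omega+\cos(k\ell)\,\sigma P+O(1/k).
\]
Take an $\omega$-unitary coframe whose first element is proportional to $\xi$. Up to $O(1/k)$, passing from $(\omega,\Xi_\omega)$ to $(\omega_k,\Theta^0_{\tilde h_k})$ multiplies both $(1,\bar1)$ components by $1+\chi|\xi|_\omega^2\cos k\ell$, and changes nothing else. So $\Lambda_{\omega_k}\Theta^0_{\tilde h_k}=O(1/k)$.

Write $h_k=\tilde h_kg_k$, $m_k=\sup\tr g_k$ and $G_k=g_k/m_k$. By \eqref{eq:tr},
\[
\Delta_{\omega_k}\tr G_k\geq|\bar\partial G_k|^2-C/k.
\]
Integration shows that $\bar\partial G_k\to0$ in $L^2$. The metrics $\omega_k$ have uniform Sobolev and Poincar\'e constants, so their Green functions are uniformly bounded on one side. Thus $1=\sup\tr G_k\leq\fint\tr G_k+C/k$. Since $F$ is simple, the elliptic estimate for $\bar\partial$ gives $G_k\to I/q$ in $W^{1,2}$. As $\det G_k=m_k^{-q}$, we get $m_k\to q$. Together with $\det g_k=1$, this forces $g_k\to I$ uniformly.

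So $h_k\to h$ uniformly and in $W^{1,2}$. The local connection matrices $A_k=h_k^{-1}\partial h_k$ converge in $L^2$, and hence $\Xi_{\omega_k}\to\Xi_\omega$ weakly. By the Chern-Weil formula, $\int|\Xi_{\omega_k}|^2_{\omega_k}\omega_k^n$ is independent of $k$. By the Bianchi identity, $d\Xi_{\omega_k}=-[A_k,\Xi_{\omega_k}]$ is therefore bounded in $L^1_{loc}$.
\end{proof}

The second kind of sequence comes from summands of different slopes. It matters below that the size of $\rho$ is unrestricted.

\begin{lemma}\label{lem:compact}
Fix a K\"ahler form $\omega$ and a constant $C_0$. Consider all K\"ahler forms $\omega'$ and smooth functions $\rho>0$ and $u$ such that
\[
\tfrac12\omega\leq\omega'\leq\tfrac32\omega,\qquad\ddb\ln\rho\geq-C_0\omega,\qquad-\Delta_{\omega'}u+\rho u=1.
\]
The resulting functions $\rho u$ form a relatively compact subset of $L^1$.
\end{lemma}
\begin{proof}
Take a sequence $(\omega'_i,\rho_i,u_i)$. Put $N_i=\sup\rho_i$, $q_i=\rho_i/N_i$ and $v_i=N_iu_i>0$. Then $\rho_iu_i=q_iv_i$ and
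\begin{equation}\label{eq:vi}
-N_i^{-1}\Delta_{\omega'_i}v_i+q_iv_i=1.
\end{equation}
Sup-normalised $C_0\omega$-plurisubharmonic functions form a compact set in $L^1$ (see \cite{GZ}). So we may assume that $\ln q_i$ converges in $L^1$ and almost everywhere to such a function $\ln q$. In particular $q>0$ almost everywhere, and $\int q_i\geq1/C$.

Suppose first that $N_i$ is bounded. Multiplying \eqref{eq:vi} by $v_i$ and using the Poincar\'e inequality gives $\|v_i\|^2_{W^{1,2}}\leq C\|v_i\|_{L^1}$. So a subsequence of $v_i$ converges in $L^2$, and then $q_iv_i$ converges in $L^1$.

Otherwise we may assume that $N_i\to\infty$. Let $p>q$ be smooth and let $0<\theta<1$. By Hartogs' lemma, $q_i\leq p$ for large $i$. Hence $\theta/p$ is a subsolution of \eqref{eq:vi} for large $i$, and $v_i\geq\theta/p$. Since $q$ is upper semicontinuous, we may let $p$ decrease to $q$ and $\theta$ increase to $1$. We obtain $\liminf q_iv_i\geq1$ almost everywhere. By dominated convergence, $(1-q_iv_i)^+\to0$ in $L^1$. But $\int(1-q_iv_i)\,\omega_i'^{\,n}=0$ by \eqref{eq:vi}. Thus $q_iv_i\to1$ in $L^1$.
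\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:concl}
When $n=1$, condition \eqref{star} always holds \cite{NS}, so we continue to assume that $n\geq2$. For a K\"ahler form $\omega\in[\beta]$, let $h_\omega$ be a direct sum of $\omega$-Hermitian-Einstein metrics on the $E_j$. The form $\tr\Theta_{h_\omega}$ is $\omega$-harmonic and lies in $[\omega]$, so it equals $\omega$. Thus $h_\omega$ is a split reference metric with $\omega_0=\omega$.

Fix $S$. Assume that for every $\omega$, Equation \eqref{eq:D2} with $h_0=h_\omega$ has, for some $\epsilon$, a smooth solution $h$ with $\Theta_h+S\omega$ Griffiths semipositive. We must prove \eqref{star}.

The constant endomorphism $\kappa=\Lambda_\omega\Theta^0_{h_\omega}=\bigoplus\kappa_jI_{E_j}$ is independent of $\omega$. Let $\rho=\epsilon e^{\mu f}$, and solve $-\Delta_\omega u+\rho u=1$. Then $e^{-u\kappa}$ solves \eqref{eq:D2}, so $g=e^{-u\kappa}$ by Lemma \ref{lem:cushion}. Now fix $j$ and take $F=E_j$. We find
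\[
\Theta^0_h|_{E_j}=\Xi_\omega+\eta_\omega I,\qquad\Lambda_\omega\eta_\omega=\kappa_j\rho u,
\]
where $\eta_\omega$ is a closed real form in the class $\mathfrak c=2\pi\big(c_1(E_j)/r_j-c_1(E)/r\big)$.

Taking the trace of $\Theta_h+S\omega$ gives $\ddb\ln\rho\geq-\mu(\frac1r+S)\omega$. By polarisation, semipositivity also gives $|\Theta_h+S\omega|_\beta\leq C\Lambda_\beta\tr(\Theta_h+S\omega)$. The integral of the right-hand side is cohomological. Hence there is a constant $M$, \emph{independent of $\omega$}, such that
\begin{equation}\label{eq:mass}
\int|\Xi_\omega|_\beta\,\beta^n\leq M,\qquad\int|\eta_\omega|_\beta\,\beta^n\leq M.
\end{equation}

\begin{proposition}\label{prop:flat}
The bundle $E_j$ is projectively flat.
\end{proposition}
\begin{proof}
We first show that, with $C$ depending only on $n$ and $r$,
\begin{equation}\label{eq:strong}
\int|\Xi_\omega|_\omega\,(\Lambda_\beta\omega)\,\beta^n\leq CM\quad\text{for every K\"ahler form }\omega\in[\beta].
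\end{equation}
By \eqref{eq:mass} and Lemma \ref{lem:HE}, inequality \eqref{eq:gain} holds with $\Xi_\omega$ in place of $\eta$, for every datum with $\chi|\xi|_\omega^2<1$.

At a given point, $|\xi|_\beta^2$ and $\langle\Xi_\omega,P\rangle_\omega$ are Hermitian forms in the covector $\xi$, the second one being matrix valued. Their norms with respect to $\omega$ are comparable to $\Lambda_\beta\omega$ and $|\Xi_\omega|_\omega$. A product of nonzero polynomials is nonzero. By compactness there is therefore $c=c(n,r)>0$ such that, wherever $\Xi_\omega\neq0$, some $\xi$ satisfies
\[
|\xi|_\omega^{-4}\,|\xi|_\beta^2\,\big|\langle\Xi_\omega,P\rangle_\omega\big|>c\,|\Xi_\omega|_\omega\,\Lambda_\beta\omega.
\]
The inequality persists near that point for $\xi=\partial\ell$, with $\ell$ linear in local coordinates. By Vitali's covering theorem, finitely many disjoint small balls of this kind carry at least half of the integral in \eqref{eq:strong}. Let $V$ be their union, and let $\chi$ increase to $\frac12|\xi|_\omega^{-2}$ on $V$. Then \eqref{eq:gain} gives \eqref{eq:strong}.

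Now let $v,w$ be $\beta$-orthonormal $(1,0)$-vectors at a point. Choose $\ell$, and extend $v,w$ to unit vector fields, so that $v\in\ker\xi$ and $w\perp\ker\xi$ on a small ball $V'\Subset V$. For $0<\theta<1$, choose $\chi\leq\theta|\xi|_\beta^{-2}$ with equality on $V'$. Form the sequence \eqref{eq:omegak} starting from $\omega=\beta$. On $V'$,
\[
|v|^2_{\omega_k}=1+O(1/k),\qquad|w|^2_{\omega_k}=1+\theta\cos k\ell+O(1/k),
\]
and $\Lambda_\beta\omega_k\geq1$ for large $k$. Put $b_\theta(y)=(1+\theta\cos y)^{-1/2}$. Applying \eqref{eq:strong} to $\omega_k$ gives
\[
\limsup_k\int_{V'}b_\theta(k\ell)\,|\Xi_{\omega_k}(v,\bar w)|\,\beta^n\leq CM.
\]
Observe that $(\xi\wedge\Xi_{\omega_k})(w,v,\bar w)=\xi(w)\,\Xi_{\omega_k}(v,\bar w)$. Lemmas \ref{lem:osc}(1) and \ref{lem:HE} therefore give
\[
\Big(\fint b_\theta\Big)\int_{V'}|\Xi_\beta(v,\bar w)|\,\beta^n\leq CM.
\]
As $\theta\to1$, the mean of $b_\theta$ tends to infinity. So $\Xi_\beta(v,\bar w)=0$ for every orthogonal pair $v,w$. It follows that $\Xi_\beta=\beta\otimes A$ for an endomorphism $A$, and $A=0$ because $\Lambda_\beta\Xi_\beta=0$.
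\end{proof}

The form $\eta_\omega$ is not determined by $\omega$, because it depends on $\rho$. We therefore need a single current that satisfies several estimates of type \eqref{eq:gain} at once.

\begin{lemma}\label{lem:many}
Let $\omega\in[\beta]$ be K\"ahler, and let $(\ell_i,\chi_i)$, $1\leq i\leq J$, be oscillation data with $\chi_i|\xi_i|^2_\omega<1/(2J)$. There is a closed real $(1,1)$-current $\eta\in\mathfrak c$ of mass at most $M$ such that
\[
\int\chi_i\,\frac{|\xi_i|_\beta^2}{|\xi_i|_\omega^2}\,\big|\langle\eta,P_i\rangle_\omega\big|\,\beta^n\leq2^nM\qquad(1\leq i\leq J).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:compact}, some compact set $\mathcal K\subset L^1$ contains $\Lambda_{\omega'}\eta_{\omega'}$ for all K\"ahler forms $\omega'\in[\beta]$ with $\frac12\omega\leq\omega'\leq\frac32\omega$. Put $w_i=\chi_i|\xi_i|_\beta^2\,\beta^n/(|\xi_i|_\omega^2\,\omega^n)$. We prove the following statement by induction on $p=0,\dots,J$.

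\emph{For every K\"ahler form $\omega'\in[\beta]$ with $\pm(\omega'-\omega)\leq\frac{J-p}{2J}\omega$, there is a closed real $(1,1)$-current $\eta\in\mathfrak c$ of mass at most $M$ such that $\Lambda_{\omega'}\eta\in\mathcal K$ and}
\[
\int w_i\,\big|\langle\eta,P_i\rangle_{\omega'}\big|\,\omega'^{\,n}\leq2^nM\qquad(1\leq i\leq p).
\]

For $p=0$ take $\eta_{\omega'}$. For $p\geq1$, form the sequence $\omega'_k$ from $\omega'$ and $(\ell_p,\chi_p)$. For large $k$ the statement for $p-1$ applies to $\omega_k'$ and yields currents $\eta_k$. Along a subsequence, $\eta_k\to\eta$ weakly and $\Lambda_{\omega'_k}\eta_k$ converges in $\mathcal K$. Lemma \ref{lem:osc} shows that $\Lambda_{\omega'}\eta\in\mathcal K$, and part (2) of that lemma shows that the bounds for $i<p$ pass to the limit. The bound for $i=p$ follows from \eqref{eq:gain} for $\omega'$, because
\[
|\xi_p|^2_{\omega'}\,\omega'^{\,n}=nP_p\wedge\omega'^{\,n-1}\leq2^{n-1}|\xi_p|_\omega^2\,\omega^n.
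\]
The case $p=J$ is the lemma.
\end{proof}

\begin{proposition}\label{prop:class}
The class $\mathfrak c$ is a multiple of $[\beta]$.
\end{proposition}
\begin{proof}
Choose a Lefschetz pencil, spanned by sections $s_0,s_1$ of a very ample power $(\det E)^m$ with $m\geq3$ (see \cite[Chapter 2]{Voi}). Each member has at most one singular point, which is an ordinary double point. Each member is also irreducible. For $n\geq3$ this holds because it is connected and normal. For $n=2$, a reducible member would be $D_1+D_2$ with $D_1\cdot D_2=1$ and $D_i^2\geq m-1\geq2$, contrary to the Hodge index theorem.

Let $U$ be the complement of the base locus and of the finitely many singular points of members. Then $\pi=[s_0:s_1]:U\to\mathbb P^1$ is a surjective submersion with connected fibres. The restriction $H^2(X,\mathbb R)\to H^2(U,\mathbb R)$ is injective, since $X\setminus U$ has real codimension at least four. Using a metric of curvature $m\beta$ on $(\det E)^m$, we have on $U$
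\[
\sigma:=\tfrac1m\pi^*\omega_{FS}=\beta+\ddb\psi,\qquad\psi=\tfrac1m\ln(|s_0|^2+|s_1|^2).
\]

Fix an open set $U'\Subset U$. Cover its closure by finitely many charts $V'\Subset V\Subset U$ in which $\pi$ is the projection $z\mapsto z_1$. Replacing $\psi$ by its regularised maximum with a very negative constant, we get a smooth semipositive form $\sigma'\in[\beta]$ on $X$ that equals $\sigma$ on these charts. For $0<\delta\leq\frac12$ put $\omega^\delta=(1-\delta)\sigma'+\delta\beta$. In the coordinates
\[
z^\delta=(z_1,\sqrt\delta z_2,\dots,\sqrt\delta z_n),
\]
the matrix of $\omega^\delta$ lies between $1/C$ and $C$, with $C$ independent of $\delta$.

Choose $n^2$ vectors $\mathbf p\in\mathbb C^n$ with first entry $1$ such that the matrices $\mathbf p\mathbf p^*$ span the Hermitian matrices. On each chart take the functions $\ell=2\operatorname{Re}(\mathbf p\cdot z^\delta)$. They satisfy $|\xi|_{\omega^\delta}\leq C$ and $|\xi|_\beta\geq1/C$. So Lemma \ref{lem:many} applies to $\omega^\delta$, with small cutoffs $\chi$ that are independent of $\delta$ and positive on $\overline{V'}$.

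By the choice of the $\mathbf p$, the coefficients of the resulting current $\eta^\delta$ in the coframe $dz^\delta$ have total variation at most $C$ on $V'$, with respect to $\beta^n$. In the coframe $dz$, every coefficient other than $\eta^\delta_{1\bar1}$ therefore has total variation $O(\sqrt\delta)$. The currents $\eta^\delta$ have mass at most $M$. Take a weak limit as $\delta\to0$, and then another as $U'$ exhausts $U$. We obtain a closed current $\eta\in\mathfrak c$ which on $U$ is locally of the form $\eta_{1\bar1}\sqrt{-1}dz_1\wedge d\bar z_1$.

Since $d\eta=0$, the distribution $\eta_{1\bar1}$ is independent of $z_2,\dots,z_n$. The fibres of $\pi$ are connected, so $\eta|_U=\pi^*\nu$ for a current $\nu$ on $\mathbb P^1$. As $\nu$ is cohomologous to a multiple of $\omega_{FS}$, the class $\mathfrak c|_U$ is a multiple of $[\beta]|_U$. Injectivity of the restriction completes the proof.
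\end{proof}

Propositions \ref{prop:flat} and \ref{prop:class} give \eqref{star}. This proves Theorem \ref{thm:main}(2).\qed

\section{The Demailly system on Riemann surfaces}\label{sec:curves}
Let $n=1$, and write $a=a_t$, $c=\frac1r+s$, $\rho=\epsilon e^{\mu f}$ and $K=\rho\ln g$. For a trace-free Hermitian matrix $A$ with largest eigenvalue $A_{\max}$, and for $z>0$, let $y(A,z)$ be the unique root $y>A_{\max}$ of $\det(y-A)=z$. It depends smoothly on $(A,z)$ and satisfies
\begin{equation}\label{eq:y}
z^{1/r}\leq y(A,z)\leq A_{\max}+z^{1/r},
\end{equation}
the first inequality being that of the arithmetic and geometric means. By Lemma \ref{lem:cushion}, we may regard $g$ and $K$ as functions of $f$. The system is then the case $\theta=1$ of
\begin{equation}\label{eq:theta}
\Delta f+c=y(\theta K,e^{\lambda f}a),\qquad0\leq\theta\leq1.
\end{equation}

\begin{proposition}\label{prop:apriori}
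If $\mu_{\min}(E)+s\deg E>0$, then the solutions of \eqref{eq:theta} are bounded in $C^1$, uniformly in $\theta$.
\end{proposition}
\begin{proof}
The hypothesis implies $c>0$. It also gives a metric $h_*$ with $\Lambda\Theta_{h_*}+s\geq\delta$ for some $0<\delta\leq c$. Indeed, as in \cite{Um,CF}, filter $E$ with stable quotients of slope at least $\mu_{\min}(E)$, give the quotients Hermitian-Einstein metrics, and rescale these to make the second fundamental forms small.

By \eqref{eq:y} we have $\Delta f\geq-c$, and $e^{\lambda f}a\leq c^r$ at a maximum of $f$. So $f\leq C$.

Next we bound $\sup f$ from below. Suppose $\theta>0$, and apply Lemma \ref{lem:max}(1) with $h=h_*$ and $h'=e^{-f/\theta}h_0g$. Since $\Lambda\Theta_{h_0g}=\frac1r-K$, the maximising vector $v$ satisfies
\[
\Delta f+c-\theta[K]_{h_0g}(v)\geq\theta\delta+(1-\theta)c\geq\delta.
\]
This vector maximises $|v|_{h_0g}/|v|_{h_*}$ in its fibre. By convexity of $x\ln x$,
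\[
[\ln g]_{h_0g}(v)\geq\ln\big(|v|^2_{h_0g}/|v|^2_{h_0}\big)\geq(\ln g)_{\max}-C.
\]
Combining these inequalities with \eqref{eq:y} and \eqref{eq:theta}, we get at that point
\[
\delta\leq(e^{\lambda f}a)^{1/r}+C\epsilon e^{\mu f}.
\]
When $\theta=0$, the same inequality holds at a minimum of $f$. So $\sup f\geq-C$. Green's formula gives $\fint f\geq-C$, and hence $\int\rho\geq1/C$.

Let $w=\ln(\tr g/r)\geq0$. By \eqref{eq:lntr} and convexity of $x\ln x$, we have $\Delta w\geq\rho w-C$. Thus $\int\rho w\leq C$, and $\int(\sup w-w)\leq C$ by Green's formula. Therefore
\[
\sup w\int\rho=\int\rho w+\int\rho\,(\sup w-w)\leq C.
\]
This bounds $\ln g$, hence $\Delta f$, and hence $f$ in $C^1$.
\end{proof}

\begin{remark}
The last paragraph follows \cite[Section 2.1]{Mur}. The lower bound refines a maximum principle argument in \cite[Section 2.3]{Mur}, which is completed there for sums of line bundles. Degree theory was introduced for this system in \cite{P2}.
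\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The stated inequality is equivalent to $\mu_{\min}(E)+s\deg E>0$. It is necessary, because positivity of $\Theta_h+s\omega_0$ passes to quotient bundles. Conversely, the solutions of \eqref{eq:theta} are the fixed points in $C^\gamma$ of
\[
T_\theta(f)=(\Delta-1)^{-1}\big(y(\theta K,e^{\lambda f}a)-c-f\big).
\]
By Lemma \ref{lem:cushion}, this homotopy is continuous and maps bounded sets to bounded subsets of $W^{2,p}$ for all $p<\infty$. So it is compact. By Proposition \ref{prop:apriori}, the Leray-Schauder degree of $I-T_\theta$ on a large ball is independent of $\theta$. At $\theta=0$ the equation is $\Delta f+c=(e^{\lambda f}a)^{1/r}$. It has constant sub- and supersolutions, and by the maximum principle its solution is unique and nondegenerate. The degree is therefore $\pm1$. So a solution exists at $\theta=1$, and it is smooth by elliptic regularity.
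\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(1)]
Here we let $f$ and $g$ vary independently. The system is equivalent to
\[
\mathcal N(h):=\Lambda\Theta_h+s-y(K,e^{\lambda f}a)+K=0.
\]
Let $h,h'$ be two metrics, and let $e^{\pm d}$, with $d\geq0$, be the eigenvalues of $g^{-1}g'$. Work at a maximum point of $d+|f-f'|$. By symmetry we may assume that $f\geq f'$ there. A top eigenvector $v$ of $g^{-1}g'$ then maximises $|v|_{h'}/|v|_h$ over all of $E$.

Put $m=(\ln g)_{\max}$ and $x=[\ln g]_h(v)$, and define $m',x'$ in the same way from $h'$. Then $|x|\leq m$ and $m'\leq m+d$, while $x'\geq x+d$ by Lemma \ref{lem:max}(2). Define
\[
\Phi(f,m,x)=\sqrt{z+\rho^2m^2}-\rho x,\qquad z=e^{\lambda f}a,\quad\rho=\epsilon e^{\mu f}.
\]
The square root equals $y(K,z)$. Thus Lemma \ref{lem:max}(1) says that
\[
\Phi(f,m,x)-\Phi(f',m',x')\leq[\mathcal N(h')]_{h'}(v)-[\mathcal N(h)]_h(v).
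\]
We have $0\leq\partial_m\Phi<\rho=-\partial_x\Phi$. For $|x|\leq m$ and $\lambda\geq\mu$ we also have
\[
\partial_f\Phi\geq\mu\Big(\frac{z/2+\rho^2m^2}{\sqrt{z+\rho^2m^2}}-\rho m\Big)>0.
\]
Consequently
\[
\Phi(f',m',x')\leq\Phi(f',m+d,x+d)\leq\Phi(f,m,x)-(d+f-f')/C,
\]
where $C$ is uniform as long as $f,f',\ln g,\ln g'$ stay bounded. We conclude that
\[
\sup\big(d+|f-f'|\big)\leq C\big(\sup|\mathcal N(h)|_h+\sup|\mathcal N(h')|_{h'}\big).
\]
As in Lemma \ref{lem:cushion}, this gives uniqueness and invertibility of the linearisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(2)]
We first find two solutions of a finite-dimensional model. Identify trace-free real diagonal matrices with $H=\{x\in\mathbb R^r:\sum x_i=0\}$. For $x\neq0$ in $H$ put $\mathbf n(x)=x/x_{\max}$, which is a bounded function. Padding vectors with zeros if $r>3$, define
\begin{gather*}
p_1=(11,8,-19),\qquad p_2=(-19,8,11),\qquad b_\pm=\pm(5,0,-5),\\
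\mathcal F(b)=\tfrac4{11}\mathbf n(p_1-b)+\tfrac4{11}\mathbf n(p_2-b)+\tfrac3{11}(1,-2,1).
\end{gather*}
We have $\mathbf n(p_1-b_+)=(\frac34,1,-\frac74)$ and $\mathbf n(p_2-b_+)=(-\frac32,\frac12,1)$, so $\mathcal F(b_+)=0$. A vector $z$ in the kernel of $D\mathcal F(b_+)$ satisfies
\[
3z=2z_2\,(\tfrac34,1,-\tfrac74)+z_3\,(-\tfrac32,\tfrac12,1).
\]
The second and third entries give $z_3=2z_2$ and $z_3=-\frac74z_2$, so $z=0$. Exchanging the first and third coordinates gives the same conclusions at $b_-$.

Put $J_\pm=D\mathcal F(b_\pm)$. There are small disjoint closed balls $B_\pm$ about $b_\pm$, and $\delta_0>0$, such that
\begin{equation}\label{eq:ball}
b-J_\pm^{-1}\zeta\in B_\pm\quad\text{whenever }b\in B_\pm\text{ and }|\zeta-\mathcal F(b)|\leq2\delta_0.
\end{equation}
Let $p_3$ be a large positive multiple of $(1,-2,1)$. Fix a K\"ahler form $\omega_0\in2\pi c_1(E)$. Choose a smooth map $\Psi$ from $X$ into an arc in $H\setminus(B_+\cup B_-)$ through $p_1,p_2,p_3$, taking these three values on sets of relative measure close to $\frac4{11},\frac4{11},\frac3{11}$. We can thus arrange that $|\fint\mathbf n(\Psi-b)-\mathcal F(b)|\leq\delta_0$ on $B_\pm$.

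Let $h_*$ be a sum of $\omega_0$-Hermitian-Einstein metrics on the line bundles, and let $\kappa=\Lambda\Theta^0_{h_*}\in H$. We take $h_0=h_*e^{-N\Psi}$ and $s_0=c-\frac1r$. The constants $c$ and $N$ will be chosen below.

Let $\mathcal C_\pm$ be the closed convex set of triples $(b,z,\vartheta)$ with $b\in B_\pm$, $z\in C^1(X,H)$, $\fint z=0$, $\|z\|_{C^1}\leq\delta$ and $\vartheta\in C^0(X,[0,\delta])$. For such a triple put $x=\Psi-b+z$. If $\delta$ is small, then $x_{\max}\geq1/C$. By the method of sub- and supersolutions and the maximum principle, the equation
\[
(c\mu)^{-1}\Delta\ln q+1-\vartheta=q\,x_{\max}
\]
has a unique solution $\ln q\in W^{2,p}$, and it depends continuously on the triple. As barriers we may take smooth approximations of $-\ln(\Psi-b)_{\max}$, shifted by small constants. They show that $q\,(\Psi-b)_{\max}\to1$ uniformly as $\delta\to0$ and $c\to\infty$. Fix $\delta<1$ and $c\geq1/\delta$ so that $q\leq C$ and
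\[
|qx-\mathbf n(\Psi-b)|+|\kappa|/c\leq\delta_0.
\]
Define $f$ by $\epsilon e^{\mu f}=cq/N$, and define a new triple by
\begin{gather*}
b'=b-J_\pm^{-1}\Big(\fint qx+\frac\kappa c\Big),\qquad
N\Delta z'=c\Big(qx-\fint qx\Big),\qquad\fint z'=0,\\
\vartheta'=c^{-1}y(cqx,e^{\lambda f}a)-q\,x_{\max}.
\end{gather*}
Fix $N$ so large that always $\|z'\|_{C^1}\leq\delta$ and $f\leq-1$. None of these choices involves $\lambda$, $\alpha_0$ or $a$.

By \eqref{eq:ball}, $b'\in B_\pm$. If $\sup a\leq e^\lambda$, then $0\leq\vartheta'\leq1/c\leq\delta$ by \eqref{eq:y}. We have thus defined a continuous map of $\mathcal C_\pm$ to itself. It is compact, since $z'$ is bounded in $W^{2,p}$ and $\vartheta'$ is uniformly Lipschitz. By Schauder's theorem it has a fixed point.

At the fixed point, $N\Delta z=\kappa+cqx$. Put $g=e^{Nx}$, so that $h_0g=h_*e^{N(z-b)}$ and $K=cqx$. Then
\[
\Lambda\Theta^0_{h_0g}=\kappa-N\Delta z=-K,\qquad\Delta f+c=c(\vartheta+q\,x_{\max})=y(K,e^{\lambda f}a).
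\]
So $(f,g)$ solves the system, and it is smooth by elliptic regularity. The two solutions obtained from $\mathcal C_+$ and $\mathcal C_-$ are distinct, because $\fint\ln g=N(\fint\Psi-b)$.
\end{proof}

\begin{remark}
Take $\mu=\epsilon=1$ and the standard $a_t$ in this example, with $\alpha_0$ large and then $\lambda$ large. The solution at $t=0$ is unique by \cite[Proposition 2.2]{P2}. The solutions with $s_0\leq s\leq\alpha_0$ form a compact set, by the proof of Proposition \ref{prop:apriori}. If the linearisation were invertible at all of them, their number would be independent of $t$. So it is degenerate at some solution, in contrast with the case of rank two.
\end{remark}

\end{document}
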